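\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calR}{\mathcal R}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal depth bounds for Rees algebras]{Optimal depth bounds for Rees algebras of almost complete intersections and other monomial ideals}
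\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}. 13A30, 13C15, 13D02, 52C07.}

\begin{abstract}
We prove that the Rees algebra of any almost complete intersection monomial ideal of height $h$ in $m$ variables has depth at least $\max\{h,\,m+h+2-2^h\}$, and that this bound is attained for all $2\le h\le m$. The case $h=m$ of the bound is the conjecture of Vasconcelos settled by Lin and Shen. We also find the optimal bound for every larger number of generators, and the exact depth for Artinian almost complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\KK[T_1,\dots,T_m]$, where $\KK$ is any field and $m\ge2$. The Rees algebra $\calR(I)=R[IZ]$ of a nonzero monomial ideal $I$ is a domain of dimension $m+1$, and one calls it \emph{almost Cohen--Macaulay} when its depth is at least $m$. A conjecture of Vasconcelos \cite[Conjecture 4.15]{HSV} predicted this property for the Artinian almost complete intersections
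\begin{equation}\label{eqn:I}
I=\ideal{T_1^{a_1},\dots,T_m^{a_m},\,T_1^{b_1}\cdots T_m^{b_m}}.
\end{equation}
Binary and uniform ideals were treated in \cite{BST,CD,RS,ST}, and Lin and Shen \cite[Theorem 3.6]{LS} proved the whole conjecture. The aim of this paper is to drop both hypotheses, Artinian and almost complete intersection, and to find the best possible depth bound in every case.

The later work that we know of has concentrated on equations. For three monomials in two variables, the minimal free resolution of $\calR(I)$ is described in \cite{IOSS}. Ramirez \cite{Ram} gives an algorithm for the minimal equations of the ideals \eqref{eqn:I}, and Kumar \cite{Kum} characterizes the monomial ideals of linear type. There is also a general bound of Peeva and Sturmfels \cite{PS} on the projective dimension of lattice ideals, which applies to $\calR(I)$ and which we will use.

To state the results, let $h$ be the height of $I$, and let $f_1,\dots,f_\mu$ be its minimal monomial generators. Dividing out a common factor does not change $\calR(I)$, and $\calR(I)$ is Cohen--Macaulay when $\mu=h$. So the range of interest is $2\le h\le m$ and $\mu>h$. For every such triple $(m,h,\mu)$, we show in Theorems \ref{thm:main} and \ref{thm:more} that
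\begin{equation}\label{eqn:main}
\min_I\ \depth\calR(I)=
\begin{cases}
\max\{h,\ m+h+2-2^{h}\}, &\text{if }\mu=h+1,\\
\max\{1,\ m+\mu+1-2^{\mu-1}\}, &\text{if }\mu\ge h+2,
\end{cases}
\end{equation}
where $I$ runs over the monomial ideals of $R$ with height $h$ and $\mu$ minimal generators. The lower bound for $\mu=h+1$ contains the theorem of Lin and Shen as the case $h=m$. It is attained even by ideals that are Cohen--Macaulay and equimultiple. Thus, the Cohen--Macaulay defect of the Rees algebra of such an ideal can be as large as $2^h-h-1$.

We will work with the presentation
\[
0\to L\to S=R[X_1,\dots,X_\mu]\to\calR(I)\to0,\qquad X_i\mapsto f_iZ.
\]
In contrast with \cite{LS}, we use no Gr\"obner basis of $L$. In Section 2, we read syzygies from systems of linear inequalities, and we prove the lower bounds with the help of a filtration of $\calR(I)$. In Section 3, we construct systems without integral solutions in which up to $2^{\mu-1}$ inequalities are all needed. The difficulty is that only inequalities of a special shape can come from an almost complete intersection. Here we use the mixing theorem of Howe and Moore, so the construction does not give explicit exponents. In Section 4, we turn these systems into ideals and prove \eqref{eqn:main}. In the last section, we return to the Artinian case and compute the exact depth for each ideal \eqref{eqn:I}.

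\section{Syzygies and lower bounds for the depth}

For a vector $c$, we write $|c|$ for the sum of its entries, and we compare vectors componentwise. Let $f_i=\prod_pT_p^{a_{pi}}$, and let $\Lambda=\{c\in\ZZ^\mu : |c|=0\}$. To each variable $V$ of $S$ we attach a linear form $\phi_V$, namely
\[
\phi_{X_i}(c)=c_i\qquad\text{and}\qquad\phi_{T_p}(c)=-\sum_ia_{pi}c_i.
\]
Together they give a map $\phi:\Lambda\to\ZZ^{m+\mu}$. Two monomials of $S$ have the same image in $\calR(I)$ exactly when their exponents differ by an element of $\phi(\Lambda)$. Hence $\calR(I)$ is graded by $\ZZ^{m+\mu}/\phi(\Lambda)$. Its piece in the class of $e$ is $\KK$ if $\phi(c)+e\ge0$ for some $c\in\Lambda$, and is zero otherwise.

For a set $F$ of variables and $e\in\ZZ^{m+\mu}$, consider the simplicial complex
\[
\Delta_F(e)=\{G\subseteq F : \phi(c)+e\ge\mathbf 1_G\text{ for some }c\in\Lambda\},
\]
where $\mathbf 1_G$ is the indicator vector of $G$. In the class of $e$, the Koszul complex of $F$ on $\calR(I)$ is the augmented chain complex of $\Delta_F(e)$. This gives the standard formula (cf.~\cite[Chapter 9]{MS})
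\begin{equation}\label{eqn:tor}
\Tor_i^S(S/\ideal F,\calR(I))_e\cong\widetilde H_{i-1}(\Delta_F(e);\KK).
\end{equation}
Recall also that $\depth\calR(I)=m+\mu-\pd_S\calR(I)$. All our upper bounds for the depth will come from the next lemma.

\begin{Lemma}\label{lem:upper}
Let $F$ be a set of $N\ge2$ variables of $S$, let $n\in\ZZ$, and let $e_V\in\RR$ for $V\in F$. Suppose that the system
\[
\phi_V(c)+e_V\ge0\qquad(V\in F)
\]
has no solution $c\in\ZZ^\mu$ with $|c|=n$, but has one whenever a single inequality is omitted. Then $\depth\calR(I)\le m+\mu+1-N$.
\end{Lemma}

\begin{proof}
After translating and rounding down, we may assume that $n=0$ and all $e_V\in\ZZ$. Let $c^V$ solve the system with the inequality for $V$ omitted. If the constants are increased and the system remains unsolvable, then the constant for $V$ stays below $-\phi_V(c^V)$. So we may assume that $(e_V)_{V\in F}$ is maximal among the integral constants for which the system is unsolvable.

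Now, for each $V\in F$, replacing $e_V$ by $e_V+1$ produces a solution. Choose one for each $V$. Put $e'_V=e_V+1$ for $V\in F$. For $V\notin F$, take $e'_V$ so large that $\phi_V+e'_V\ge0$ at the $N$ chosen points. Then $\Delta_F(e')$ contains every proper subset of $F$, but not $F$. Its homology in degree $N-2$ is nonzero, so $\pd_S\calR(I)\ge N-1$ by \eqref{eqn:tor}.
\end{proof}

The first lower bound is the theorem of Peeva and Sturmfels \cite{PS}, applied to $L$. Its proof is the parity argument of Doignon, Bell and Scarf \cite{Bell,Doi,Sca}, which we recall.

\begin{Proposition}[Peeva--Sturmfels]\label{prop:PS}
One has $\depth\calR(I)\ge m+\mu+1-2^{\mu-1}$.
\end{Proposition}

\begin{proof}
Let $F$ consist of all the variables. Each facet of $\Delta_F(e)$ is the support of a nonnegative vector $\phi(c)+e$. If $c\equiv c'\pmod{2\Lambda}$ give two such vectors, then $(c+c')/2\in\Lambda$ gives one supported on the union of their supports. So there are at most $2^{\mu-1}$ facets. By the nerve theorem, $\widetilde H_{i-1}(\Delta_F(e);\KK)=0$ for $i\ge2^{\mu-1}$. Hence $\pd_S\calR(I)\le2^{\mu-1}-1$.
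\end{proof}

For the ideals \eqref{eqn:I} with $m\ge3$, this estimate says nothing. Our second bound is of a different nature. It comes from a filtration in the spirit of the Sally module; cf.~\cite[Section 3]{HSV}.

\begin{Proposition}\label{prop:star}
Let $u_1,\dots,u_h$ be pairwise coprime nonconstant monomials, and let $f$ be any nonconstant monomial. If $J=\ideal{u_1,\dots,u_h}$ and $I=J+\ideal f$, then $\depth\calR(I)\ge h$.
\end{Proposition}

\begin{proof}
Every monomial of $R$ can be written uniquely as $wu^q$, where $w\notin J$ is a monomial, $q\in\NN^h$ and $u^q=\prod u_i^{q_i}$. It belongs to $J^k$ exactly when $|q|\ge k$. Fix $w\notin J$ and $n\ge1$. We claim that
\[
Q(w,n)=\{q\in\NN^h : wu^q\in I^{|q|+n}\}
\]
is either empty or a translate of $\NN^h$.

Call $j\in\NN$ \emph{admissible} if $f^j$ divides $wu^d$ for some $d\in\NN^h$. Since the $u_i$ are pairwise coprime, there is then a componentwise smallest such $d$, say $d(j)$. Clearly $d(j)\le d(j')$ whenever $j\le j'$ are admissible. If $f^ju^c$ divides $wu^q$, then $c\le q$, because $w\notin J$. Hence $f^ju^c$ divides $wu^q$ if and only if $j$ is admissible and $c\le q-d(j)$. Consequently, $q\in Q(w,n)$ if and only if some admissible $j$ satisfies
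\[
q\ge d(j)\qquad\text{and}\qquad j-|d(j)|\ge n.
\]
If no admissible $j$ satisfies the second inequality, then $Q(w,n)$ is empty. Otherwise, let $j_0$ be the least one that does. Then $Q(w,n)=d(j_0)+\NN^h$, and the claim is proved.

With the convention $J^k=R$ for $k\le0$, consider the $\calR(J)$-modules
\[
M_n=\bigoplus_{k\ge0}(I^k\cap J^{k-n})Z^k\qquad(n\ge0).
\]
They form an increasing chain with $M_0=\calR(J)$ and with union $\calR(I)$. For $n\ge1$, the quotient $M_n/M_{n-1}$ has the $\KK$-basis
\[
\{wu^qZ^{|q|+n} : w\notin J,\ q\in Q(w,n)\}.
\]
Multiplication by $u_iZ$ raises $q_i$ by one. By the claim, this quotient is a free module over the polynomial ring $\KK[u_1Z,\dots,u_hZ]$.

Let $\mathfrak a=\ideal{u_1,\dots,u_h,u_1Z,\dots,u_hZ}\subset\calR(J)$. The freeness gives $H^i_{\mathfrak a}(M_n/M_{n-1})=0$ for $i<h$. The same vanishing holds for $M_0$, since $\calR(J)$ is Cohen--Macaulay of dimension $m+1$, while $\calR(J)/\mathfrak a\cong R/J$ has dimension $m-h$. Long exact sequences and a direct limit now show that $H^i_{\mathfrak a}(\calR(I))=0$ for $i<h$. Thus, the proper graded ideal $\mathfrak a\calR(I)$ has grade at least $h$.
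\end{proof}

Not every almost complete intersection has this form. For the remaining ones, we use the associated graded ring $\Gr_I(R)$. Huckaba and Marley \cite[Section 3]{HM} proved that $\depth\calR(I)\ge\depth\Gr_I(R)$, and that $\depth\calR(I)=\depth\Gr_I(R)+1$ when $\depth\Gr_I(R)<\depth R$. In particular,
\begin{equation}\label{eqn:HM}
\depth\calR(I)\ge m\iff\depth\Gr_I(R)\ge m-1.
\end{equation}
The two cases in the next proof are familiar from the classification of square-free almost complete intersections in \cite{KTY}.

\begin{Proposition}\label{prop:lower}
If $\mu=h+1$, then $\depth\calR(I)\ge h$.
\end{Proposition}

\begin{proof}
Form a graph on $f_1,\dots,f_{h+1}$ by joining two generators when they share a variable. If there were two disjoint edges, then two variables would cover four generators, and $I$ would lie in an ideal generated by at most $h-1$ variables. Hence any two edges meet, and we have two cases.
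\begin{enumerate}[(a)]
\item All edges pass through one vertex. The other $h$ generators are then pairwise coprime, and Proposition \ref{prop:star} applies.
\item The edges form a triangle. Then $R=R'\otimes_\KK R''$ and $I=I'R+I''R$, where $I'\subset R'$ is generated by three monomials and $I''\subset R''$ is a monomial complete intersection, possibly zero. Proposition \ref{prop:PS} gives $\depth\calR(I')\ge\dim R'$, so $\depth\Gr_{I'}(R')\ge\dim R'-1$ by \eqref{eqn:HM}. Comparing monomial bases, we get $\Gr_I(R)\cong\Gr_{I'}(R')\otimes_\KK\Gr_{I''}(R'')$, and the second factor is Cohen--Macaulay. Hence $\depth\Gr_I(R)\ge m-1$, and $\depth\calR(I)\ge m\ge h$ by \eqref{eqn:HM} again.\qedhere
\end{enumerate}
\end{proof}

\section{Critical systems of inequalities}

In this section, we build the input for Lemma \ref{lem:upper}. A \emph{system} of rank $r$ is a finite family $\Sigma$ of real affine functions on $\RR^r$, each taken up to a positive factor. We call $\Sigma$ \emph{critical} if
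\begin{enumerate}[(i)]
\item no $v\in\ZZ^r$ satisfies $\ell(v)\ge0$ for all $\ell\in\Sigma$, and
\item each $\ell\in\Sigma$ has a \emph{witness}, that is, a point of $\ZZ^r$ at which all the other members are positive.
\end{enumerate}
We call $\Sigma$ \emph{bounded} if the origin is the only point of $\RR^r$ at which all the linear parts are nonnegative. Both properties are invariant under $\GL_r(\ZZ)$.

\begin{Lemma}\label{lem:open}
A bounded critical system remains bounded and critical after any sufficiently small change of its coefficients.
\end{Lemma}

\begin{proof}
By compactness of the sphere, there is $\kappa>0$ such that, at each $v$, some linear part is at most $-\kappa\|v\|$. This persists with $\kappa/2$ for nearby systems. So these are bounded, and their real solutions lie in one fixed ball. Conditions (i) and (ii) then follow from finitely many strict inequalities.
\end{proof}

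We will need to place two given systems in one lattice at very different scales. The tool is the Howe--Moore mixing theorem \cite{HoMo}; see also \cite[Chapter III]{BM}. We use it in the following form. Let $r\ge2$, and let $(D_k)$ be a sequence in $\SL_r(\RR)$ that eventually leaves every compact set. If $U$ and $U'$ are nonempty open subsets of $\SL_r(\RR)/\SL_r(\ZZ)$, then $D_kU\cap U'\ne\emptyset$ for all large $k$. The next lemma is deduced from it by the thickening argument of Margulis.

\begin{Lemma}\label{lem:scale}
Let $0<\delta<r$, and let $(\eta,\tau)$ and $(\eta',\tau')$ be linear isomorphisms $\RR^r\to\RR^{r-\delta}\times\RR^\delta$. There are sequences $g_\nu\in\GL_r(\ZZ)$, real matrices $E_\nu\to0$, and positive numbers $\rho_\nu,\gamma_\nu$ with $\gamma_\nu/\rho_\nu\to0$, such that
\[
\rho_\nu(\eta+E_\nu\tau)\circ g_\nu\to\eta'\qquad\text{and}\qquad\gamma_\nu\,\tau\circ g_\nu\to\tau'.
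\]
\end{Lemma}

\begin{proof}
Let $M$ and $M'$ be the matrices of the two isomorphisms. The assertion is unchanged if either is multiplied by a positive scalar, or on the right by an element of $\GL_r(\ZZ)$. So we may assume that $M,M'\in\SL_r(\RR)$. Let $D_k$ be the diagonal matrix with $r-\delta$ entries $k^\delta$ followed by $\delta$ entries $k^{\delta-r}$. Apply the mixing theorem to shrinking neighborhoods of the classes of $M$ and $M'$. We get $k_\nu\to\infty$, $g_\nu\in\SL_r(\ZZ)$, and matrices $A_\nu,A'_\nu\to1$ with
\[
D_{k_\nu}A_\nu Mg_\nu=A'_\nu M'.
\]
For large $\nu$, factor $A_\nu=P_\nu N_\nu$, where $P_\nu\to1$ is block lower triangular and $N_\nu=\left(\begin{smallmatrix}1&E_\nu\\0&1\end{smallmatrix}\right)\to1$. Conjugation by $D_k$ multiplies the lower left block by $k^{-r}$ and fixes the diagonal blocks. Hence $D_{k_\nu}P_\nu D_{k_\nu}^{-1}\to1$, and so $D_{k_\nu}N_\nu Mg_\nu\to M'$. This is the assertion, with $\rho_\nu=k_\nu^\delta$ and $\gamma_\nu=k_\nu^{\delta-r}$.
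\end{proof}

Now we describe the special shape. A \emph{frame} on $\RR^r$ is a tuple $(y_1,\dots,y_r;t)$ of linear forms that span the dual space and satisfy $y_1+\dots+y_r=0$. A \emph{book} for this frame is a critical system consisting of
\begin{itemize}
\item one member with linear part $-t$, the \emph{top};
\item at most one member with linear part $t$, the \emph{bottom};
\item for each $1\le i\le r$, a nonempty family of members with linear parts $y_i+st$, where $s>0$. This family is \emph{page} $i$, and the numbers $s$ are its \emph{slopes}.
\end{itemize}
The book is \emph{closed} if it has a bottom, and \emph{open} otherwise.

Every book is bounded. Indeed, suppose that all its linear parts are nonnegative at a point. The top gives $t\le0$, and adding one member from each page gives $t\ge0$. So $t=0$ and all $y_i\ge0$, which forces all $y_i=0$.

We will also use the \emph{trivial system} $\{t-1,\,-t\}$. It is critical for every frame, and we regard it as having a bottom, a top and empty pages.

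Stacking two lattice-free systems in adjacent hyperplanes is a standard way to double the number of inequalities. The point of the next lemma is that this can be done within the class of books.

\begin{Lemma}\label{lem:double}
Let $\Sigma'$ be an open book of rank $r\ge1$. Let $\Sigma$ be either the trivial system or, if $r\ge2$, a closed book of rank $r$. Then there is a closed book of rank $r+1$ with $|\Sigma|+|\Sigma'|$ members, whose first page is as large as the first pages of $\Sigma$ and $\Sigma'$ together.
\end{Lemma}

\begin{proof}
First, we arrange that $\Sigma$ and $\Sigma'$ have a common frame $(y;t)$, and that for some $\theta>0$,
\begin{equation}\label{eqn:sep}
\text{every slope of }\Sigma'\ <\ \theta\ <\ \text{every slope of }\Sigma.
\end{equation}
This is clear when $\Sigma$ is trivial. Otherwise, let $(y;t)$ and $(y';t')$ be the two frames. Apply Lemma \ref{lem:scale} with $\delta=1$ to $(y_1,\dots,y_{r-1},t)$ and $(y'_1,\dots,y'_{r-1},t')$. We obtain frames $(y^\nu;t)$, where $y^\nu_i-y_i$ is a multiple of $t$ that tends to zero, such that
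\[
\rho_\nu\,y_i^\nu\circ g_\nu\to y_i'\qquad\text{and}\qquad\gamma_\nu\,t\circ g_\nu\to t'.
\]
For large $\nu$, the system $\Sigma$ is a book for $(y^\nu;t)$, with slopes close to the original ones. In $\Sigma'$, replace $y'_i$ and $t'$ by these approximations, and then compose with $g_\nu^{-1}$. By Lemma \ref{lem:open}, for large $\nu$ this gives an open book for $(y^\nu;t)$. Its slopes are those of $\Sigma'$ multiplied by $\gamma_\nu/\rho_\nu$. So \eqref{eqn:sep} can be achieved.

Next, choose $\varepsilon>0$ such that $2\varepsilon$ is less than all the slopes. In particular, $\varepsilon<\theta$. Let $D>0$, and use coordinates $(v,z)$ on $\RR^r\times\RR$. The forms
\[
\tilde t=t+Dz,\qquad\tilde y_i=y_i-\theta Dz\quad(1\le i\le r),\qquad\tilde y_{r+1}=r\theta Dz
\]
make a frame. Lift each $\ell\in\Sigma$ to $\ell(v)+K_\ell z$, and each $\ell\in\Sigma'$ to $\ell(v)+K_\ell(1-z)$, as follows.
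\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{member }\ell & K_\ell & \text{linear part of the lift}\\ \hline
\text{page $i$ of $\Sigma$, slope $s$} & (s-\theta)D & \tilde y_i+s\tilde t\\
\text{bottom of }\Sigma & D & \tilde t\\
\text{top of }\Sigma & (r\theta/\varepsilon-1)D & \varepsilon^{-1}(\tilde y_{r+1}-\varepsilon\tilde t)\\
\text{page $i$ of $\Sigma'$, slope $s$} & (\theta-s)D & \tilde y_i+s\tilde t\\
\text{top of }\Sigma' & D & -\tilde t
\end{array}
\]
Every $K_\ell$ is a positive multiple of $D$. If $(v,z)$ were an integral solution of the lifted system, then $v$ would solve $\Sigma$ when $z\le0$, and would solve $\Sigma'$ when $z\ge1$. So there is none. For large $D$, a witness $v$ for $\Sigma$ gives the witness $(v,0)$, and a witness $v$ for $\Sigma'$ gives the witness $(v,1)$. Thus, the lifted system is critical.

Finally, replace $\tilde y_1$ by $\tilde y_1+2\varepsilon\tilde t$, and $\tilde y_{r+1}$ by $\tilde y_{r+1}-2\varepsilon\tilde t$. The slopes on page $1$ drop by $2\varepsilon$ and stay positive. Page $r+1$ consists of one member, with slope $\varepsilon$. For this frame, we have the required closed book.
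\end{proof}

\begin{Proposition}\label{prop:books}
Whenever $r+2\le N\le2^r$, there is a closed book of rank $r$ with $N$ members, at least $\min\{N-r-1,\,r-1\}$ of which lie on page $1$.
\end{Proposition}

\begin{proof}
We use induction on $r$, the case $r=1$ being vacuous. Assume the statement for $r$.

We first show that, for $r+1\le N'\le2^r$, there is an open book of rank $r$ with $N'$ members, at least $\min\{N'-r,\,r\}$ of which lie on page $1$. If $N'=r+1$, put $t=v_1+\dots+v_r$ and $y_i=v_i-t/r$, and take
\[
v_1+\tfrac12,\ \dots,\ v_r+\tfrac12,\ -t-\tfrac12.
\]
There is no integral solution, and the witnesses are the negatives of the unit vectors and the origin. If $N'\ge r+2$, take the closed book with $N'$ members given by induction, and add a small positive multiple of $y_1$ to its bottom. By Lemma \ref{lem:open}, this gives an open book in which the old bottom has joined page $1$.

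Now let $r+3\le N\le2^{r+1}$. We need a closed book of rank $r+1$ with $N$ members, at least $\min\{N-r-2,\,r\}$ of them on page $1$. We have two cases.
\begin{enumerate}[(a)]
\item If $N\le2^r+2$, apply Lemma \ref{lem:double} to the trivial system and the open book with $N'=N-2$.
\item If $N\ge2^r+3$, then $r\ge2$ and $N\ge3r+1$. So we can write $N=N_0+N'$ with $2r\le N_0\le2^r$ and $r+1\le N'\le2^r$. Apply Lemma \ref{lem:double} to the closed book with $N_0$ members and the open book with $N'$ members. The first page of the result has at least $(r-1)+1$ members.\qedhere
\end{enumerate}
\end{proof}

\section{The optimal depth bounds}

The last piece of the proof converts critical systems into monomial ideals. Recall that an ideal is \emph{equimultiple} if its analytic spread equals its height.

\begin{Proposition}\label{prop:realize}
Let $h\ge2$, $\delta\ge1$ and $\mu=h+\delta$. Let $\eta_1,\dots,\eta_h,\tau_1,\dots,\tau_\delta$ be linear forms that span the dual of $\RR^{\mu-1}$, with $\sum_i\eta_i=0$. Put $\sigma_i=-\sum_l\lambda_{il}\tau_l$ for $1\le i\le h$, where $\lambda_{il}>0$ and $\sum_i\lambda_{il}=1$ for each $l$. Suppose that there is a bounded critical system with $k+m$ members, whose linear parts are $k$ of the forms $\sigma_1,\dots,\sigma_h,\tau_1,\dots,\tau_\delta$, together with
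\[
\eta_{i(p)}+\sum_l\beta_{pl}\tau_l\qquad(1\le p\le m),
\]
where $p\mapsto i(p)$ is onto $\{1,\dots,h\}$. Then $R$ contains a monomial ideal $I$ of height $h$, with $\mu$ minimal generators, such that
\[
\depth\calR(I)\le\mu+1-k.
\]
If $\delta=1$ and all $\beta_{p1}<0$, then $I$ can be chosen Cohen--Macaulay and equimultiple.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:open}, we may perturb $(\lambda_{il})$, keeping the column sums, so that its columns are pairwise distinct. Write the elements of $\Lambda$ as $(c,j)\in\ZZ^h\times\ZZ^\delta$ with $|c|+|j|=0$, and identify $\Lambda$ with $\ZZ^{\mu-1}$. The forms
\[
-\Big(c_i+\sum_l\lambda_{il}j_l\Big)\quad(1\le i<h)\qquad\text{and}\qquad j_1,\dots,j_\delta
\]
are a basis of the dual space. Apply Lemma \ref{lem:scale} to this basis, with target $(\eta_1,\dots,\eta_{h-1},\tau_1,\dots,\tau_\delta)$. The matrix $E_\nu$ merely changes $\lambda_{il}$ into numbers $\lambda^\nu_{il}\to\lambda_{il}$ for $i<h$. Define $\lambda^\nu_{hl}$ by $\sum_i\lambda^\nu_{il}=1$. The $h$ forms $c_i+\sum_l\lambda^\nu_{il}j_l$ add up to zero on $\Lambda$, so for all $i\le h$ and $l\le\delta$ we have
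\[
-\rho_\nu\Big(c_i+\sum_l\lambda^\nu_{il}j_l\Big)\circ g_\nu\to\eta_i\qquad\text{and}\qquad\gamma_\nu\,j_l\circ g_\nu\to\tau_l.
\]
Multiplying the first limit by $\gamma_\nu/\rho_\nu\to0$ and using the second, we get $\gamma_\nu\,c_i\circ g_\nu\to\sigma_i$. Moreover, if we set $\kappa^\nu_{pl}=\lambda^\nu_{i(p)l}-\beta_{pl}\gamma_\nu/\rho_\nu$, then
\[
-\rho_\nu\Big(c_{i(p)}+\sum_l\kappa^\nu_{pl}j_l\Big)\circ g_\nu\to\eta_{i(p)}+\sum_l\beta_{pl}\tau_l.
\]

Fix a large $\nu$. By Lemma \ref{lem:open}, there is a bounded critical system on $\Lambda$ whose linear parts are $k$ of the forms $c_i,j_l$, together with the $m$ forms $-(c_{i(p)}+\sum_l\kappa^\nu_{pl}j_l)$. By the same lemma, we may replace the $\kappa^\nu_{pl}$ by nearby rational numbers $b_{pl}/a$ with a common denominator $a>0$. These are as close to $\lambda_{i(p)l}$ as we wish, so $0<b_{pl}<a$. Define
\[
u_i=\prod_{i(p)=i}T_p^{a},\qquad w_l=\prod_{p=1}^mT_p^{b_{pl}},\qquad I=\ideal{u_1,\dots,u_h,w_1,\dots,w_\delta}.
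\]
The ideal $I$ has the same radical as $J=\ideal{u_1,\dots,u_h}$, so its height is $h$. As $h\ge2$ and $0<b_{pl}<a$, there is no divisibility between a $u_i$ and a $w_l$. The columns of $(\lambda_{il})$ are distinct and have equal sums, so they are incomparable. Hence no $w_l$ divides another, and the $\mu$ generators are minimal. For this ideal, $\phi_{T_p}=-(ac_{i(p)}+\sum_lb_{pl}j_l)$. Lemma \ref{lem:upper} with $N=k+m$ now gives the depth bound.

Finally, let $\delta=1$ and all $\beta_{p1}<0$. Then $\kappa^\nu_{p1}>\lambda^\nu_{i(p)1}$, and we may keep $b_{p1}/a>\lambda^\nu_{i(p)1}$. So the integers $n_i=\min\{b_{p1}:i(p)=i\}$ satisfy $\sum_in_i>a$. As $\prod_iu_i^{n_i}$ divides $w_1^a$, we get $w_1^a\in J^a$. Thus $J$ is a reduction of $I$, and $I$ is equimultiple. Also, $I=J:J'$, where $J'$ is the complete intersection generated by the $h$ monomials $u_i/\gcd(u_i,w_1)$. Being linked to a complete intersection, $I$ is Cohen--Macaulay.
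\end{proof}

We can now prove our main result. Notice that adjoining an unused variable to $R$ raises $\depth\calR(I)$ by one, and preserves the other properties of $I$ mentioned above.

\begin{Theorem}\label{thm:main}
Let $2\le h\le m$. Every almost complete intersection monomial ideal $I\subset R$ of height $h$ satisfies
\[
\depth\calR(I)\ge\max\{h,\ m+h+2-2^h\}.
\]
Conversely, every integer $d$ with $\max\{h,\,m+h+2-2^h\}\le d\le m$ equals $\depth\calR(I)$ for some such ideal $I$ that is Cohen--Macaulay and equimultiple.
\end{Theorem}

\begin{proof}
The inequality combines Propositions \ref{prop:PS} and \ref{prop:lower}.

For the converse, put $m_0=m+h-d$, so that $h\le m_0\le\min\{m,\,2^h-2\}$. Proposition \ref{prop:books} gives a closed book of rank $h$ with $m_0+2$ members. Apply Proposition \ref{prop:realize} in $m_0$ variables, with
\[
\delta=1,\qquad\eta_i=y_i,\qquad\tau_1=-t,\qquad\lambda_{i1}=1/h.
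\]
Up to positive factors, the top and the bottom have linear parts $\tau_1$ and $\sigma_1$, so $k=2$. The $\beta_{p1}$ are the negatives of the slopes. We obtain a Cohen--Macaulay equimultiple almost complete intersection of height $h$ whose Rees algebra has depth at most $h$. By Proposition \ref{prop:lower}, the depth is exactly $h$. It remains to adjoin $m-m_0=d-h$ variables.
\end{proof}

\begin{Corollary}
Let $2\le h\le m$. The Rees algebras of all almost complete intersection monomial ideals of height $h$ in $R$ are almost Cohen--Macaulay if and only if $h=2$ or $h=m$.
\end{Corollary}

The first failure thus occurs for $h=3$ and $m=4$. Here is an instance that can be checked by hand.

\begin{Example}
Let $I=\ideal{T_1^4T_2^3,\ T_3^4,\ T_4^5,\ T_1^3T_2T_3T_4}\subset\KK[T_1,\dots,T_4]$. On the integral points with $c_1+c_2+c_3+j=4$, consider the six inequalities
\[
j\ge1,\quad c_1\ge0,\quad4c_1+3j\le11,\quad3c_1+j\le6,\quad4c_2+j\le5,\quad5c_3+j\le5.
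\]
They force $j\in\{1,2,3\}$. In these three cases, $(c_1,c_2,c_3)$ is at most $(1,1,0)$, $(1,0,0)$ and $(0,0,0)$, respectively. So there is no solution. Omitting the inequalities in turn, we find the solutions
\[
(2,1,1,0),\quad(-1,0,0,5),\quad(1,0,0,3),\quad(2,1,0,1),\quad(1,2,0,1),\quad(1,1,1,1)
\]
for $(c_1,c_2,c_3,j)$. By Lemma \ref{lem:upper} and Proposition \ref{prop:star}, $\depth\calR(I)=3$, whereas $\dim\calR(I)=5$.
\end{Example}

With one more generator, the height no longer gives any lower bound.

\begin{Theorem}\label{thm:more}
Let $2\le h\le m$ and $\mu\ge h+2$. Among the monomial ideals of $R$ with height $h$ and $\mu$ minimal generators, the least value of $\depth\calR(I)$ is $\max\{1,\ m+\mu+1-2^{\mu-1}\}$.
\end{Theorem}

\begin{proof}
The lower bound follows from Proposition \ref{prop:PS} and the fact that $\calR(I)$ is a domain. Notice that $2^{\mu-1}-\mu\ge\mu-2\ge h$. Since we can adjoin variables, it suffices to reach depth $1$ when $h\le m\le2^{\mu-1}-\mu$.

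Put $\delta=\mu-h\ge2$ and $r=\mu-1$. Proposition \ref{prop:books} gives a closed book of rank $r$ with $m+\mu$ members, at least $\min\{m,\,\mu-2\}\ge h$ of which lie on page $1$. Let $B$ be the $\delta$-dimensional span of $t,y_1,\dots,y_{\delta-1}$, and put
\[
\eta_i=y_{\delta-1+i}+\tfrac1h(y_1+\dots+y_{\delta-1})\qquad(1\le i\le h).
\]
Then $\sum_i\eta_i=0$, and the $\eta_i$ span the dual space together with $B$. The linear parts on page $\delta-1+i$ belong to $\eta_i+B$.

Select $h$ members of page $1$, with linear parts $\sigma_i=y_1+s_it$. For $3\le l\le\delta$, select one member of page $l-1$, with linear part $\tau_l$. Let $\omega=y_1+\sum_{l\ge3}\tau_l$. For a small $\varepsilon>0$, change the linear parts of the bottom and the top to
\[
\tau_1=t-\varepsilon\omega\qquad\text{and}\qquad\tau_2=-t-\varepsilon\omega.
\]
Also add $\varepsilon\eta_1$ to every unselected member of pages $1,\dots,\delta-1$. After division by $\varepsilon$, its linear part belongs to $\eta_1+B$. By Lemma \ref{lem:open}, the new system is bounded and critical.

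The forms $\tau_1,\dots,\tau_\delta$ are a basis of $B$, and
\[
\sigma_i=-\frac{1-\varepsilon s_i}{2\varepsilon}\,\tau_1-\frac{1+\varepsilon s_i}{2\varepsilon}\,\tau_2-\sum_{l\ge3}\tau_l.
\]
For small $\varepsilon$, all these coefficients are negative. After rescaling each $\tau_l$ by a positive factor, we have $\sigma_i=-\sum_l\lambda_{il}\tau_l$ with $\lambda_{il}>0$ and $\sum_i\lambda_{il}=1$. So Proposition \ref{prop:realize} applies with $k=\mu$, and gives $\depth\calR(I)\le1$.
\end{proof}

\section{Applications to the Artinian case}

In this section, we take $h=m$. Theorem \ref{thm:more} shows that the restriction to $m+1$ generators in the conjecture of Vasconcelos cannot be relaxed at all.

\begin{Corollary}
For every $m\ge2$ and every $\mu\ge m+2$, there is an Artinian monomial ideal $I\subset R$ with $\mu$ minimal generators such that $\depth\calR(I)=1$.
\end{Corollary}

Now let $I$ be the ideal \eqref{eqn:I}, where $0\le b_i<a_i$ and at least two of the $b_i$ are nonzero. The depth of $\calR(I)$ is $m$ or $m+1$, and Lemma \ref{lem:upper} lets us decide which. We use the following classical fact, applied at the graded maximal ideal of $R$. In a Cohen--Macaulay local ring of dimension at least two, if $I^2=QI$ for a parameter ideal $Q\subseteq I$, then $\calR(I)$ is Cohen--Macaulay; see \cite{GS} and \cite[Section 3]{HSV}.

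\begin{Theorem}\label{thm:exact}
With the assumptions above, $\calR(I)$ is Cohen--Macaulay if and only if one of the following holds.
\begin{enumerate}[\upshape(i)]
\item There are at least two indices $i$ with $2b_i\ge a_i$.
\item Exactly two of the $b_i$ are nonzero, and $2b_i\le a_i$ for all $i$.
\end{enumerate}
In all other cases, $\depth\calR(I)=m$.
\end{Theorem}

\begin{proof}
Write $u_i=T_i^{a_i}$ and $f=T_1^{b_1}\cdots T_m^{b_m}$. In case (i), $f^2$ is divisible by some $u_iu_{i'}$, so $I^2=QI$ for $Q=\ideal{u_1,\dots,u_m}$. In case (ii), say $b_1,b_2\ne0$, so that $f^2$ divides $u_1u_2$. Take $Q=\ideal{u_1+u_2,u_3,\dots,u_m,f}$. Then $I=Q+\ideal{u_1}$ and $u_1^2=u_1(u_1+u_2)-u_1u_2\in QI$. Again $I^2=QI$. So $\calR(I)$ is Cohen--Macaulay in both cases.

Suppose now that (i) and (ii) both fail. We may assume that $b_1/a_1$ is the largest of the ratios $b_i/a_i$. Then $b_1>0$, and $2b_i<a_i$ for $i\ge2$. Put
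\[
n_1=2b_1-1\qquad\text{and}\qquad n_i=a_i+b_i-1\quad(i\ge2).
\]
There are two distinct indices $p,q$ with $a_p\le n_p$ and $a_q\le n_q$. Indeed, every $i\ge2$ with $b_i>0$ qualifies. If there is only one such $i$, then the failure of (ii) gives $2b_1>a_1$, and the index $1$ qualifies as well.

On the points $(c,j)\in\ZZ^m\times\ZZ$ with $|c|+j=2$, consider the $m+2$ inequalities
\[
j\ge1,\qquad c_1\ge0,\qquad a_ic_i+b_ij\le n_i\quad(1\le i\le m).
\]
A solution would have $b_1j\le2b_1-1$, so $j=1$. Then all $c_i\le0$, which contradicts $|c|+j=2$. Let $\mathbf e_i$ denote the unit vectors of $\ZZ^m$. If the first inequality is omitted, then $(\mathbf e_p+\mathbf e_q,0)$ is a solution. If the second is omitted, then $(-\mathbf e_1,3)$ is a solution, since $b_1<a_1$ and $2b_i<a_i$ for $i\ge2$. If the inequality with $n_i$ is omitted, then $(\mathbf e_i,1)$ is a solution. Lemma \ref{lem:upper} gives $\depth\calR(I)\le m$, and Proposition \ref{prop:star} gives equality.
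\end{proof}

\end{document}
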